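\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{counterexample}[equation]{Counter-example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\N{{\mathbb N}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\cF{\mathcal F}
\newcommand\cFbar{\overline{\mathcal F}}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
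\newcommand\cZ{\mathcal Z}
\newcommand\bn{\mathbf n}
\newcommand\hhat{\widehat h}
\newcommand\Vb{\textup{(V)}}
\newcommand\Vu{\textup{(V$_\infty$)}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Specialization of orbit relations]{Specialization of orbit relations in families of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $r$ rational maps with marked points, varying over a curve defined over $\Qbar$, and a subvariety $V$ of $(\P^1)^r$. We study the parameters at which the orbits meet $V$ at times when the generic orbits do not. From Vojta's height inequality for points of bounded degree, a proof of which has recently been announced, we deduce under natural hypotheses that there are finitely many such parameters of each degree. From a form of the inequality for points of all degrees, which is open, we deduce that they have bounded height. The second conclusion contains the bounded height conjecture of DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye, and answers their question for any number of orbits. We give an application to iterated monodromy groups.
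\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Orbits that are unrelated on the generic fibre of a family of dynamical systems acquire relations on infinitely many special fibres. By analogy with Silverman's specialization theorem \cite{Sil83}, one expects these fibres to be arithmetically scarce. Here is a sample of our results for the quadratic family. The hypotheses \Vb{} and \Vu{} are two forms of Vojta's height inequality, and are stated below.

\begin{theorem}\label{thm:quadratic}
Let $f_t(z)=z^2+t$, let $a_1,\ldots,a_r\in\Qbar[t]$, and let $\Phi\in\Qbar[t,X_1,\ldots,X_r]$. Let $S$ be the set of roots of all the non-zero polynomials of the form
$$\Phi\bigl(t,f_t^{n_1}(a_1),\ldots,f_t^{n_r}(a_r)\bigr),\qquad n_1,\ldots,n_r\geq 0.$$
Under \Vb, the set $S$ has finitely many elements of each degree over $\Q$. Under \Vu, it has bounded height.
\end{theorem}

Problems of this kind were introduced by DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{DGKNTY}. Let $C$ be a smooth projective curve over $\Qbar$ and let $\cF=\Qbar(C)$. Take $f_1,\ldots,f_r\in\cF(z)$ of degrees $d_1,\ldots,d_r\geq2$ and $c_1,\ldots,c_r\in\P^1(\cF)$. For a tuple $\bn=(n_1,\ldots,n_r)$ of non-negative integers put
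$$P_{\bn}=\bigl(f_1^{n_1}(c_1),\ldots,f_r^{n_r}(c_r)\bigr).$$
We ignore the finitely many parameters at which some $f_i$ has bad reduction. For a closed subvariety $V\subset(\P^1)^r$ over $\cF$, define
$$S(V)=\{t\in C(\Qbar):\ \text{there is an $\bn$ with $P_{\bn}(t)\in V_t$ and $P_{\bn}\notin V$}\}.$$
Outside $S(V)$, the times at which the orbits meet $V$ are the same as on the generic fibre. A time with $P_\bn\in V$ is shared by every parameter, so the content of \cite[Question~1.2]{DGKNTY} is the following.

\begin{question}\label{question}
When does $S(V)$ have bounded height?
\end{question}

A map is \emph{special} if it is a Latt\`es map, or is conjugate to $z^{\pm d}$ or to a Chebyshev polynomial up to sign. A pair $(f,c)$ is \emph{isotrivial} if a change of coordinate over $\cFbar$ makes both $f$ and $c$ constant. For two orbits and the diagonal, an answer is proposed in \cite[Conjecture~1.5]{DGKNTY}.

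\begin{conjecture}\label{conj}
Let $(f,a)$ and $(g,b)$ be non-isotrivial pairs over $\cF$ with disjoint orbits, where $f$ and $g$ have degree at least $2$ and are not both special. Then the parameters $t$ at which the two orbits meet form a set of bounded height.
\end{conjecture}

In \cite{DGKNTY} this is proved when the degrees are multiplicatively dependent and no two iterates $f^m(a)$, $g^n(b)$ have the same canonical height. It is also proved there for certain polynomial families satisfying a $p$-adic condition. Ghioca and Shadgar \cite{GS26} study orbits that meet at a prescribed target; there the target forces the canonical heights to be small. We know of no earlier result on Question~\ref{question}, conditional or not, that applies to general families.

For a number field $L$ write $\delta(L)=\log|\operatorname{disc}L|/[L:\Q]$. Let $X$ be a smooth projective variety over a number field $K$, let $A$ be an ample divisor on $X$, and let $\epsilon>0$. Consider the inequality
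\begin{equation}\label{eq:vojta}
h_{K_X}(P)\leq\epsilon\,h_A(P)+c\,\bigl(\delta(K(P))+[K(P):K]\bigr).
\end{equation}
\begin{itemize}
\item[\Vb] For all $X,A,\epsilon$ and all $D\geq1$, there are a proper closed subset $Z\subset X$ and a constant $c$ such that \eqref{eq:vojta} holds for all $P\in(X\setminus Z)(\Qbar)$ with $[K(P):K]\leq D$.
\item[\Vu] For all $X,A,\epsilon$, there are $Z$ and $c$ as above such that \eqref{eq:vojta} holds for all $P\in(X\setminus Z)(\Qbar)$.
\end{itemize}
Statement \Vb{} follows from Vojta's conjecture \cite[Conjecture~2.3]{Voj98} with empty divisor. A proof of that conjecture has recently been announced; see \cite[Appendix~A]{Ma26} and \cite{Cu26}, where it is quoted. We have not checked that proof, so we keep \Vb{} as a stated hypothesis. Statement \Vu{} is in the spirit of the uniform $abc$ conjecture \cite{GS00}, with an error term allowed to grow linearly in the degree. As far as we know it is open. Thus we fall short of an unconditional proof of Conjecture~\ref{conj}.

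We need two conditions on the marked points. Write $\hhat_f$ for the canonical height over the function field. If $f_i$ is special, there are a group $G_i$ over $\cFbar$, either $\Gm$ or an elliptic curve, a non-constant morphism $\pi_i\colon G_i\to\P^1$, and a group endomorphism $A_i$ of degree $d_i$ with $f_i\circ\pi_i=\pi_i\circ A_i$. (To get a group endomorphism, put the origin at a fixed point.) If moreover $c_i$ is not preperiodic, choose $b_i\in G_i(\cFbar)$ with $\pi_i(b_i)=c_i$. Let $J$ be the set of indices for which $f_i$ is special and $c_i$ is not preperiodic.
\begin{itemize}
\item[(A)] Each $c_i$ is preperiodic or satisfies $\hhat_{f_i}(c_i)>0$.
\item[(B)] For each $i\in J$ and each non-zero homomorphism $\chi\colon\prod_{j\in J}G_j\to G_i$, the point $\chi((b_j)_{j\in J})$ has positive height over the function field. The height is the Weil height on $\Gm$ and the N\'eron--Tate height on an elliptic curve.
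\end{itemize}
By a theorem of Baker \cite{Bak09}, condition (A) holds if no pair $(f_i,c_i)$ is isotrivial; see \cite[Proposition~2.4]{DGKNTY}. If at most one map is special, then (B) follows from (A), because the height of $\chi(b_i)$ is a positive multiple of $\hhat_{f_i}(c_i)$.

\begin{theorem}\label{thm:main}
Assume \textup{(A)} and \textup{(B)}, and let $V\subset(\P^1)^r$ be any closed subvariety over $\cF$.
\begin{itemize}
\item[(a)] Under \Vb, the set $S(V)$ has finitely many points of each degree.
\item[(b)] Under \Vu, the set $S(V)$ has bounded height.
\end{itemize}
\end{theorem}

There is no restriction on $r$, on $V$, on the degrees, or on the ratios of the canonical heights. Theorem~\ref{thm:quadratic} is a special case. So is the next statement, in which $V$ is the diagonal.

\begin{cor}\label{cor:conj}
Under \Vu, Conjecture~\ref{conj} is true. Under \Vb, the set in Conjecture~\ref{conj} has finitely many points of each degree.
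\end{cor}

A rational map $\varphi$ of degree $d$ over an algebraically closed field $k$ of characteristic zero has a geometric iterated monodromy group $G_\varphi$. It is the Galois group over $k(w)$ of all the iterated preimages of a variable $w$. It is a closed subgroup of the automorphism group of the rooted $d$-ary tree $\mathcal T_d$, defined up to conjugacy. The second assertion below was suggested in \cite[Remark~1.6]{DGKNTY}.

\begin{cor}\label{cor:img}
Let $f\in\cF(z)$ have degree $d\geq2$, and let $G_f$ be its geometric iterated monodromy group over $\cFbar$. Let $S$ be the set of $t\in C(\Qbar)$ for which $G_{f_t}$ is not conjugate to $G_f$ in $\Aut(\mathcal T_d)$. Under \Vb, the set $S$ has finitely many points of each degree. Under \Vu, it has bounded height.
\end{cor}

\begin{example}
For power maps, (B) says that the non-preperiodic $c_i$ are multiplicatively independent modulo constants. When all the maps are power maps, bounded height is then an unconditional theorem of Amoroso, Masser and Zannier \cite{AMZ}. For Latt\`es maps attached to one non-isotrivial elliptic curve, (B) says that the $b_i$ are linearly independent.
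\end{example}

\begin{counterexample}
Neither condition can be dropped. Let $C=\P^1$. If $f_1$ and $c_1$ are constant, $c_1$ has infinite orbit, and $V=\{z_1=t\}$, then $S(V)$ is that orbit. If $f_1=f_2=z^2$, $(c_1,c_2)=(t,2t)$ and $V=\{tz_1=z_2\}$, then (A) holds, but $S(V)$ contains $2^{2^n}$ for every $n$.
\end{counterexample}

The proof has three steps.
\begin{itemize}
\item[(i)] At a parameter $t\in S(V)$ of large height, the degree and discriminant of the field of $t$ are negligible compared with the height of $P_\bn(t)$. Moreover, the coordinates of $P_\bn(t)$ have long backward orbits in that field. In the limit we obtain a field $E$ containing infinite backward orbits, in which canonical divisors have non-positive height.
\item[(ii)] We show that $E$ contains no curve of genus at least $2$ over the field generated by some of these coordinates. This holds although the coefficients of such a curve would be as large as its point. It reduces relations among $r$ orbits to relations between two.
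\item[(iii)] For two maps that are not both special, we show that a curve with a tower of iterated preimages of genus at most $1$ is periodic. We then go back to the time at which the orbits first enter this curve, and reach a contradiction.
\end{itemize}
Vojta's inequality is used only in Proposition~\ref{prop:ht}(d).

Several ingredients come from earlier work. Pulling a curve back along two orbits is the method of Ghioca, Tucker and Zieve \cite{GTZ08}, and Silverman \cite{Sil13} applied Vojta's conjecture to iterated preimages. The limit in (i) is a globally valued field in the sense of \cite{BDHS}. The lemma behind (ii) uses the positivity of stable families as in Viehweg \cite{Vie77} and Caporaso--Harris--Mazur \cite{CHM97}. Step (iii) is close to Pakovich's results for tame maps \cite{Pak23} and to the recent work \cite{In26} on orbit intersections. We prove it in full because we need arbitrary curves and degrees. Our proof combines Levin's theorem on symmetries, as used by Ghioca, Nguyen and Ye \cite{GNY19}, with the idea of Ji and Xie \cite{JX26} of playing equidistribution against small genus.

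Section~\ref{sec:heights} sets up the heights. Section~\ref{sec:upper} bounds degrees and discriminants. Sections~\ref{sec:genus} and~\ref{sec:deep} contain the geometry for steps (iii) and (ii) respectively. Theorem~\ref{thm:main} and Corollary~\ref{cor:img} are proved in Section~\ref{sec:proof}.

\section{Heights}\label{sec:heights}

\subsection{Heights over number fields}
Let $h$ be the absolute logarithmic Weil height. We use the height machine as in \cite[Part~B]{HS00}. The quantity $\delta(L)$ does not decrease when $L$ is enlarged. If $\alpha$ has degree $e$ over $L$, then \cite[Theorem~2]{Sil84} gives
\begin{equation}\label{eq:disc}
\delta(L(\alpha))\leq\delta(L)+(2e-2)h(\alpha)+\log e.
\end{equation}

\subsection{Heights over function fields}
Fix a non-constant $u\in\cF$ and put $h_C(t)=h(u(t))$. The notion of bounded height on $C$ does not depend on $u$. We normalize heights over $\cFbar$ so that $u$ has height $1$. Both conventions are compatible with passing to a finite cover of $C$.

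Let $f\in\cF(z)$ have degree $d\geq2$ and let $c\in\P^1(\cF)$. Call and Silverman \cite[Theorems~3.1 and~4.1]{CS93} proved that $|\hhat_{f_t}-h|\ll1+h_C(t)$, and that $\hhat_{f_t}(c(t))/h_C(t)\to\hhat_f(c)$ as $h_C(t)\to\infty$. Hence
\begin{equation}\label{eq:CS}
h\bigl(f_t^n(c(t))\bigr)=d^n\bigl(\hhat_f(c)+o(1)\bigr)h_C(t)+O(h_C(t))
\end{equation}
as $h_C(t)\to\infty$, uniformly in $n$.

\subsection{Heights along a sequence}\label{subsec:scale}
Fix a non-principal ultrafilter on $\N$. For sequences indexed by $\nu$, all limits, the symbols $o$ and $O$, and the words ``bounded'' and ``almost all'' refer to this ultrafilter. Let ${}^*\Qbar$ be the algebraically closed field of sequences in $\Qbar$, two sequences being identified if they agree for almost all $\nu$.

A \emph{scale} is a sequence of number fields $L_\nu$ and positive reals $H_\nu$ with
$$\delta(L_\nu)+[L_\nu:\Q]=o(H_\nu).$$
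It is \emph{admissible} if \Vu{} holds, or if \Vb{} holds and $[L_\nu:\Q]$ is bounded. Fix an admissible scale. For $x=(x_\nu)\in{}^*\Qbar$ put $\hgt(x)=\lim h(x_\nu)/H_\nu$, and define
\begin{align*}
\Omega&=\{x\in{}^*\Qbar:\ \hgt(x)<\infty\text{ and }[L_\nu(x_\nu):L_\nu]\text{ is bounded}\},\\
k&=\{x\in\Omega:\ \hgt(x)=0\}.
\end{align*}
The usual inequalities for heights of sums, products and roots show that $k\subset\Omega$ are algebraically closed fields containing $\Qbar$. Let $E\subset\Omega$ be the field generated by $k$ and by all $x\in\Omega$ with $x_\nu\in L_\nu$.

By a \emph{model} we mean a smooth projective variety $X$ over $k$ together with a $k$-embedding $k(X)\subset E$. Morphisms of models are required to respect the embeddings.

\begin{prop}\label{prop:ht}
To each divisor $D$ on each model $X$ one can attach a real number $\hgt(D)$ with the following properties.
\begin{itemize}
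\item[(a)] It is additive, depends only on the linear equivalence class, and is preserved by pull-back under morphisms of models.
\item[(b)] If $D$ is effective, then $\hgt(D)\geq0$.
\item[(c)] Let $x\in E\setminus k$. A point of the model $\P^1$ with function field $k(x)$ has height $\hgt(x)$. If $x$ is a quotient of two sections of $\cO_X(D)$, then $\hgt(x)\leq\hgt(D)$.
\item[(d)] $\hgt(K_X)\leq0$.
\end{itemize}
\end{prop}

\begin{proof}
The pair $(X,D)$ descends to a subfield $k_0\subset k$ that is finitely generated over $\Qbar$. Choose a morphism $\cX\to B$ of smooth projective varieties over $\Qbar$, with $\Qbar(B)=k_0$, whose generic fibre is the descended variety. Let $\mathcal D$ be a divisor on $\cX$ extending $D$. The embedding $\Qbar(\cX)\subset E$ defines points $p_\nu\in\cX(\Qbar)$. Any proper closed subset of $\cX$ is avoided by $p_\nu$ for almost all $\nu$. The heights of $p_\nu$ are $O(H_\nu)$, and the heights of its image in $B$ are $o(H_\nu)$. Put
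$$\hgt(D)=\lim h_{\mathcal D}(p_\nu)/H_\nu.$$

A divisor that is trivial on the generic fibre is linearly equivalent to one lying between $-\mathcal E$ and $\mathcal E$, where $\mathcal E$ is the pull-back of an effective divisor on $B$. Its height at $p_\nu$ is therefore $o(H_\nu)$. Since any two choices of $\cX\to B$ are dominated by a third, $\hgt(D)$ is well defined. The height machine gives (a), (b) and the first part of (c). For the second part of (c), pass to a model on which $x$ is a morphism. There $D-x^*(\infty)$ is linearly equivalent to an effective divisor.

For (d), let $K$ be a number field over which $\cX$ is defined. By the definition of $E$, there are $\alpha_1,\ldots,\alpha_m\in k$ with $K(p_\nu)\subset L_\nu(\alpha_{1,\nu},\ldots,\alpha_{m,\nu})$. So $[K(p_\nu):K]=O([L_\nu:\Q])$, and \eqref{eq:disc} gives $\delta(K(p_\nu))=o(H_\nu)$. As the scale is admissible, \eqref{eq:vojta} applies to $p_\nu$ for almost all $\nu$. Divide it by $H_\nu$, take the limit, and let $\epsilon\to0$. Since $K_{\cX}$ restricts to $K_X$ on the generic fibre, we get (d).
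\end{proof}

We call $x\in E\setminus k$ \emph{deep} if there are $f\in k(z)$ of degree $d\geq2$ and elements $x^{(j)}\in E$ with $x^{(0)}=x$ and $f(x^{(j+1)})=x^{(j)}$ for all $j\geq0$. By (a) and (c),
\begin{equation}\label{eq:deep}
\hgt(x^{(j)})=d^{-j}\hgt(x).
\end{equation}

\section{Upper bounds on degrees and discriminants}\label{sec:upper}

The following proposition extends the estimates of \cite[Section~4]{DGKNTY} to rational maps over a curve. By a \emph{form} we mean a multihomogeneous polynomial on $(\P^1)^r$.

\begin{prop}\label{prop:degree}
Let $\Phi$ be a form over $\cF$. Let $K$ be a number field over which $C$, $u$, $\Phi$ and all the $f_i$ and $c_i$ are defined. There are a constant $c$ and a finite subset of $C$ such that the following holds for all $t\in C(\Qbar)$ outside that subset. If $\Phi(P_\bn)\neq0$ and $\Phi_t(P_\bn(t))=0$, then
$$\delta(K(t))+[K(t):\Q]\leq cN,\qquad\text{where } N=\max_i d_i^{n_i}.$$
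\end{prop}

\begin{proof}
Let $\cO$ be the integral closure of $\Z[u]$ in $K(C)$. Scale $\Phi$ to have coefficients in $\cO$. Choose homogeneous lifts $F_i\in\cO[X,Y]^2$ of $f_i$ and $\tilde c_i\in\cO^2$ of $c_i$. Exclude the poles of $u$ and the points at which one of these lifts degenerates. Then
$$\varphi=\Phi\bigl(F_1^{n_1}(\tilde c_1),\ldots,F_r^{n_r}(\tilde c_r)\bigr)$$
is a non-zero element of $\cO$ that vanishes at $t$.

Let $\sigma\colon\cO\to\C$ be a ring homomorphism, and put $\lambda=\log(2+|\sigma(u)|)$. For a fixed $a\in\cO$, an equation of integral dependence gives $\log^+|\sigma(a)|\ll\lambda$, uniformly in $\sigma$. Hence $\log^+\|\sigma F_i(v)\|\leq d_i\log^+\|\sigma v\|+O(\lambda)$ for $v\in\cO^2$. By induction we get $\log^+|\sigma(\varphi)|\ll N\lambda$.

Let $R\in\Z[u]$ be the norm of $\varphi$ from $K(C)$ to $\Q(u)$. It is non-zero and satisfies $\log^+|R(z)|\ll N\log(2+|z|)$ on $\C$. So its degree and its logarithmic Mahler measure are $O(N)$. Since $R\in\varphi\cO$, the minimal polynomial of $u(t)$ over $\Z$ divides $R$. Therefore
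$$[\Q(u(t)):\Q]\,\bigl(1+h_C(t)\bigr)\ll N.$$
By \eqref{eq:disc}, $\delta(\Q(u(t)))\ll N$. Finally, $K(t)$ is generated over $\Q(u(t))$ by a bounded number of elements of bounded degree and of height $O(1+h_C(t))$. We apply \eqref{eq:disc} to each of them.
\end{proof}

\section{Iterated preimages of small genus}\label{sec:genus}

Nothing in this section depends on Vojta's inequality. Genus means geometric genus.

\begin{theorem}\label{thm:genus}
Let $f$ and $g$ be rational maps of degrees $d,e\geq2$ over an algebraically closed field of characteristic zero, with $f$ not special. Let $W_{m,n}\subset\P^1\times\P^1$, for $m,n\geq0$, be irreducible curves that dominate both factors and satisfy
$$(f,\mathrm{id})(W_{m+1,n})=W_{m,n}=(\mathrm{id},g)(W_{m,n+1}).$$
Suppose that every $W_{m,n}$ has genus at most $1$. Then $W=W_{0,0}$ satisfies $(f^p,g^q)(W)=W$ for some $p,q\geq1$. Moreover, $W$ is defined over every algebraically closed subfield over which $f$ and $g$ are defined.
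\end{theorem}

A map is special exactly when it is postcritically finite with parabolic orbifold \cite{Mil06}. This is a condition on the ramification above at most four points, so it defines a constructible set of maps of degree $d$ over $\Q$. In particular it is unaffected by embeddings of the ground field. The theorem involves only countably many coefficients, so we may work over $\C$.

\subsection{Measures on the preimages}
Let $\mu_f$ and $\mu_g$ be the measures of maximal entropy. Their supports are the Julia sets $J_f$ and $J_g$. They have no atoms, and they have continuous local potentials that depend continuously on the map. Also $f^*\mu_f=d\mu_f$ and $g^*\mu_g=e\mu_g$. We use two known theorems.

\begin{theorem}[Levin \cite{Lev90}]\label{thm:levin}
Let $f$ be non-special, and let $U$ be a disc centred on $J_f$. Let $\Sigma$ be a normal family of holomorphic maps $U\to\P^1$ with no constant limit. Suppose that for each $\sigma\in\Sigma$ the measure $\sigma^*\mu_f$ is a positive multiple of $\mu_f|_U$. Then $\Sigma$ is finite.
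\end{theorem}

\begin{theorem}[{Yuan \cite[Theorem~3.1]{Yua08}}]\label{thm:yuan}
Let $f$ and $g$ be defined over a number field $K\subset\C$. Let $(x_j,y_j)$ be algebraic points with $\hhat_f(x_j)+\hhat_g(y_j)\to0$, such that each curve contains $(x_j,y_j)$ for only finitely many $j$. Then their Galois orbits over $K$ equidistribute to $\mu_f\times\mu_g$. Likewise, the Galois orbits of distinct preperiodic points of $g$ equidistribute to $\mu_g$.
\end{theorem}

Let $Y\subset\P^1\times\P^1$ be an irreducible curve dominating both factors. We write $x,y$ for the coordinate functions on its normalization. Let $\rho_Y$ and $\rho'_Y$ be the images in $\P^1\times\P^1$ of the probability measures $y^*\mu_g/\deg y$ and $x^*\mu_f/\deg x$.

Fix such a curve $W$, and let $\kappa=\deg x/\deg y$ on $W$. On the normalization of $W$ we have
$$x^*\mu_f-\kappa\,y^*\mu_g=dd^c\phi$$
for a continuous function $\phi$. We call $W$ \emph{balanced} if $\phi$ is constant, or equivalently if $\rho_W=\rho'_W$.

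For large $m$, let $n(m)\geq0$ be the integer with $\kappa_m:=\kappa e^{n(m)}/d^m\in[1,e)$. Let $\cY_m$ be the set of irreducible components of $(f^m,g^{n(m)})^{-1}(W)$ of genus at most $1$. For $Y\in\cY_m$, let $\pi$ be the induced map from the normalization of $Y$ to that of $W$. Pulling back by $\pi$ gives
\begin{equation}\label{eq:potential}
x^*\mu_f-\kappa_m\,y^*\mu_g=d^{-m}\,dd^c(\phi\circ\pi).
\end{equation}
In particular $\deg x=\kappa_m\deg y$ on $Y$.

\begin{lemma}\label{lem:graphs}
\begin{itemize}
\item[(a)] There is a compact set $\Gamma\subset\P^1\times\P^1$ with $(\mu_f\times\mu_g)(\Gamma)=0$ and the following property. For each open set $\mathcal N\supset\Gamma$ and all large $m$, every $Y\in\cY_m$ satisfies $\rho_Y(\mathcal N)\geq1/2$.
\item[(b)] If $W$ is balanced, then $\bigcup_m\cY_m$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Give the sphere total area $1$. Take a maximal $\eta$-separated subset of $J_g$, and let $U_i'\subset U_i$ be the discs of radii $\eta$ and $2\eta$ about its points. The $U_i'$ cover $J_g$. No point lies in more than $c_0$ of the $U_i$, where $c_0$ is an absolute constant. Since $\mu_g$ has no atoms, we can fix $\eta$ so small that
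$$c_0(4+2e)\max_i\mu_g(U_i)\leq1/2.$$

Let $Y\in\cY_m$ and put $\beta=\deg y$. Call a connected component of $y^{-1}(U_i)$ \emph{good} if $y$ maps it isomorphically onto $U_i$ and its image under $x$ has area at most $1/2$, counted with multiplicity. A good component is the graph $x=\psi(y)$ of a holomorphic map $\psi\colon U_i\to\P^1$, which we also call good.

By the Riemann--Hurwitz formula, $y$ has at most $2\beta$ ramification points, counted with multiplicity. A component of degree $j\geq2$ over a disc contains at least $j-1\geq j/2$ of them. So the degrees of all such components, over all $i$, add up to at most $4c_0\beta$. The number of components whose image under $x$ has area greater than $1/2$ is at most $2c_0\deg x\leq2c_0e\beta$. By the choice of $\eta$, the components that are not good have total $y^*\mu_g$-mass at most $\beta/2$. Hence at least half of the mass of $\rho_Y$ lies on the graphs of the good maps, restricted to the discs $U_i'$.

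The maps $U_i\to\P^1$ of area at most $1/2$ form a normal family, since each omits three points whose mutual distances are bounded below. Let $\cG_i$ be the set of those maps $\psi$ in this family for which $\psi^*\mu_f=\kappa'\mu_g|_{U_i}$ with some $\kappa'\in[1,e]$. These conditions pass to locally uniform limits, because $\mu_f$ has continuous potentials. So $\cG_i$ is compact. It contains no constant map, as $\mu_g(U_i)>0$.

We claim that $\cG_i$ is finite. If $\psi_0\in\cG_i$, choose a point of $J_g\cap U_i$ at which $\psi_0$ is unramified. Its image lies in $J_f$. On a small disc about this image, Theorem~\ref{thm:levin} applies to the maps $\psi\circ\psi_0^{-1}$ with $\psi\in\cG_i$. This proves the claim.

Let $\Gamma$ be the union over $i$ of the graphs over $\overline{U_i'}$ of the maps in $\cG_i$. It has measure zero by Fubini's theorem. By \eqref{eq:potential}, any limit of good maps on $U_i$ coming from $\cY_m$, with $m\to\infty$, lies in $\cG_i$. By normality, for large $m$ the graphs over $U_i'$ of all good maps therefore lie in $\mathcal N$. This proves (a).

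If $W$ is balanced, then \eqref{eq:potential} shows that every good map itself lies in some $\cG_i$. Each $Y$ contains the graph of a good map and is determined by it. This proves (b).
\end{proof}

\subsection{Equality of the measures}

\begin{lemma}\label{lem:balanced}
If $\cY_m$ is non-empty for all large $m$, then $W$ is balanced.
\end{lemma}

\begin{proof}
First suppose that $f$, $g$ and $W$ are defined over a number field $K\subset\C$. Choose a continuous function $\theta\geq0$ on $\P^1\times\P^1$ that equals $1$ near $\Gamma$ and satisfies $\int\theta\,d(\mu_f\times\mu_g)<1/4$.

There are $\epsilon>0$ and a proper closed subset $Z$ over $K$ with the following property: if $(x,y)\notin Z$ is algebraic and $\hhat_f(x)+\hhat_g(y)<\epsilon$, then the mean of $\theta$ on its Galois orbit is less than $1/4$. Otherwise, enumerating the curves over $K$, we could construct a sequence contradicting Theorem~\ref{thm:yuan}.

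On $W$ we have $\hhat_f(x)\ll1+\hhat_g(y)$. So a point $(x,y)$ of a curve in $\cY_m$, with $y$ preperiodic, satisfies $\hhat_f(x)\ll d^{-m}$. Take $m$ so large that this is less than $\epsilon$ and that $\int\theta\,d\rho_Y\geq1/2$ for all $Y\in\cY_m$.

Suppose that some curves in $\cY_m$ are not contained in $Z$. Their union $Y'$ is defined over $K$. Let $\beta$ be its degree over the $y$-line. Let $\Theta(y)$ be the sum of $\theta$ over the fibre of $Y'$ above $y$, with multiplicities. Then $\Theta$ is continuous and $\int\Theta\,d\mu_g\geq\beta/2$. For all but finitely many preperiodic $y$, the fibres above the conjugates of $y$ are reduced and avoid $Z$, and their union is Galois stable. So the mean of $\Theta$ on the Galois orbit of $y$ is less than $\beta/4$. This contradicts the last assertion of Theorem~\ref{thm:yuan}.

Thus for large $m$ every curve in $\cY_m$ is a component of $Z$. Some curve $Y$ therefore belongs to $\cY_m$ for infinitely many $m$. For these $m$ we have $\kappa_m=\deg x/\deg y$, so the left side of \eqref{eq:potential} does not depend on $m$. The right side tends to $0$ as a distribution. Hence both sides vanish, and $\phi$ is constant.

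In general, let $B$ be the spectrum of a finitely generated $\Qbar$-subalgebra of $\C$ over which $f$, $g$ and $W$ are defined. After shrinking $B$, we may assume the following for every $s\in B(\C)$: the maps $f_s$ and $g_s$ have degrees $d$ and $e$, the map $f_s$ is not special, and $W_s$ is reduced and irreducible with the same bidegree as $W$.

Let $s\in B(\Qbar)$. A curve in $\cY_m$ specializes to a union of components of $(f_s^m,g_s^{n(m)})^{-1}(W_s)$. They have genus at most $1$, because genus does not increase under specialization. By the first case, $\rho_{W_s}=\rho'_{W_s}$. Both measures depend continuously on $s\in B(\C)$, since $\mu_{f_s}$, $\mu_{g_s}$ and the fibres of the two projections of $W_s$ do. As $B(\Qbar)$ is dense in $B(\C)$, they agree for every $s$. In particular $W$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We have $W_{m,n(m)}\in\cY_m$. By Lemmas~\ref{lem:balanced} and~\ref{lem:graphs}(b), there are only finitely many distinct curves among these. So $W_{m,n}=W_{m+p,n+q}$ for some $m,n\geq0$ and $p,q\geq1$. Then $W_{m,n}$ is invariant under $(f^p,g^q)$, and so is its image $W$.

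A point of $W$ whose first coordinate is $f$-periodic has a finite orbit under $(f^p,g^q)$. Hence $W$ contains infinitely many points with both coordinates preperiodic. These points are algebraic over any field of definition of $f$ and $g$, which gives the last assertion.
\end{proof}

\section{Curves over fields generated by deep points}\label{sec:deep}

We first construct relative pluricanonical forms that stay regular after every base change.

\begin{lemma}\label{lem:forms}
Let $k$ be algebraically closed of characteristic zero, and let $M/k$ be finitely generated. Let $\cC$ be a smooth, projective, geometrically connected curve of genus $\gamma\geq2$ over $M$. There are $\ell\geq1$ and non-zero $\tau_0,\tau_1\in H^0(\cC,\omega_{\cC}^{\otimes\ell})$, with $\tau_1/\tau_0$ non-constant on $\cC$, having the following property. Let $M'/M$ be finite, and let $X\to Y$ be a morphism of smooth projective $k$-varieties inducing the extension $M'(\cC)/M'$. Then $\tau_0$ and $\tau_1$ are regular sections of $\omega_{X/Y}^{\otimes\ell}$.
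\end{lemma}

\begin{proof}
Some finite cover of $\overline M_\gamma$ carries a tautological family of stable curves. Lift the moduli point of $\cC$ to this cover and resolve its closure. We obtain a stable family $\cZ\to Z$ over a smooth projective $k$-variety, with generically finite moduli map. We also obtain a finite Galois extension $M_1/M$ containing $k(Z)$, with $\cZ_{M_1}\cong\cC_{M_1}$.

The line bundle $\omega_{\cZ/Z}$ is big; see \cite[Section~3]{CHM97}. Indeed, it is relatively ample, and the Wronskian embeds the pull-back of the Hodge determinant, which is big on $Z$, into a power of it. So for some $\ell_0$ there are sections $\sigma_0,\sigma_1$ of $\omega_{\cZ/Z}^{\otimes\ell_0}$ whose quotient is non-constant on the generic fibre. Put $\ell=\ell_0[M_1:M]$ and
$$\tau_\lambda=\prod_{s\in\Gal(M_1/M)}s(\sigma_0+\lambda\sigma_1)\in H^0(\cC,\omega_\cC^{\otimes\ell}),\qquad\lambda\in k.$$
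For all but finitely many $\lambda$, the form $\sigma_0+\lambda\sigma_1$ has a zero on $\cC$ at which $\tau_0$ does not vanish. After rescaling $\sigma_1$, we may therefore assume that $\tau_1/\tau_0$ is non-constant.

Let $\tau$ be $\tau_0$ or $\tau_1$. It is regular on the generic fibre of $X\to Y$. Consider a prime divisor of $X$ that does not dominate $Y$, with valuation $w$. Let $\eta$ generate $\omega_Y$ at the image of its generic point. We must show that the pluricanonical form $\theta=\tau\otimes\eta^{\otimes\ell}$ has $\ord_w\theta\geq0$.

The restriction of $w$ to $M'$ is a multiple of a divisorial valuation $v$, and $\eta$ is regular at $v$. Put $M''=M'M_1$. Let $w''$ be a divisorial valuation of $M''(\cC)$ above $w$, and let $v''$ be the divisorial valuation of $M''$ below $w''$. Let $e$ and $e_0$ be the ramification indices of $w''/w$ and $v''/v$. The completion at $v''$ is obtained from the completion at $v$ by an unramified extension followed by an extension of degree $e_0$. Hence $e\leq e_0$. Also $\ord_{v''}\eta\geq e_0-1$.

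Since $Z$ is proper, each factor $s(\sigma_0+\lambda\sigma_1)$ of $\tau$ is a regular relative form on the stable model of $\cC$ over the valuation ring of $v''$. So $\tau$ is regular there too. The singularities of this model have the form $xy=\varpi^a$, with $\varpi$ a uniformizer, and so they are canonical. It follows that
$$\ord_{w''}\theta\geq\ell(e_0-1)\geq\ell(e-1).$$
Since $\ord_{w''}\theta=e\ord_w\theta+\ell(e-1)$, we get $\ord_w\theta\geq0$.
\end{proof}

Now fix an admissible scale, with fields $k\subset E\subset\Omega$ as in Subsection~\ref{subsec:scale}.

\begin{prop}\label{prop:key}
Let $z_1,\ldots,z_l$, with $l\geq0$, be deep and algebraically independent over $k$. Let $k'$ be the algebraic closure of $k(z_1,\ldots,z_l)$ in $\Omega$. Let $w$ be a finite tuple in $E$ such that $k'(w)$ has transcendence degree $1$ over $k'$. Then the function field $k'(w)/k'$ has genus at most $1$.
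\end{prop}

\begin{proof}
Put $R=k(z_1,\ldots,z_l,w)$ and $M=R\cap k'$. Then $R=M(\cC)$ for a smooth, projective, geometrically connected curve $\cC$ over $M$, and $k'(w)=k'(\cC)$. Suppose that $\cC$ has genus at least $2$, and take $\ell,\tau_0,\tau_1$ from Lemma~\ref{lem:forms}.

For $j\geq0$ let $M_j=M(z_1^{(j)},\ldots,z_l^{(j)})$. This is a finite extension of $M$, and $M_j(\cC)=M_jR$ is contained in $E$. Choose morphisms of models
$$X_j\longrightarrow Y_j\longrightarrow(\P^1)^l$$
with function fields $M_jR\supset M_j\supset k(z_1^{(j)},\ldots,z_l^{(j)})$. The second morphism is generically finite, so its ramification divisor is effective. By Proposition~\ref{prop:ht},
$$\hgt(K_{Y_j})\geq-2\sum_{i}\hgt(z_i^{(j)})\qquad\text{and}\qquad\hgt(K_{X_j})\leq0.$$
Since $\tau_0$ and $\tau_1$ are sections of $\omega_{X_j/Y_j}^{\otimes\ell}$, it follows that
$$\hgt(\tau_1/\tau_0)\leq\ell\bigl(\hgt(K_{X_j})-\hgt(K_{Y_j})\bigr)\leq2\ell\sum_i\hgt(z_i^{(j)}).$$
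Neither $\ell$ nor $\tau_1/\tau_0\in R$ depends on $j$. By \eqref{eq:deep}, the right side tends to $0$. Hence $\tau_1/\tau_0\in k$, although this function is non-constant on $\cC$. This is a contradiction.
\end{proof}

\section{Bounded height in families}\label{sec:proof}

Suppose that Theorem~\ref{thm:main} fails. Then there are $t_\nu\in S(V)$ with $h_C(t_\nu)\to\infty$. In case (a), by Northcott's theorem, we can take them of bounded degree.

Evaluation at the $t_\nu$ embeds $\cF$ in ${}^*\Qbar$. We extend this embedding to $\cFbar$ once and for all. The extension determines lifts of the $t_\nu$ to every finite cover of $C$, so we may replace $C$ by such a cover whenever we wish. The \emph{locus} of a point over a subfield of ${}^*\Qbar$ is the smallest closed subset, defined over that subfield, that contains the point.

To a sequence of times $\bn_\nu=(n_{1,\nu},\ldots,n_{r,\nu})$ we attach the point
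$$\xi=(\xi_1,\ldots,\xi_r)=\bigl(P_{\bn_\nu}(t_\nu)\bigr)_\nu\in(\P^1)^r({}^*\Qbar).$$
Elements of $\cFbar$ have height $O(h_C(t_\nu))$. So if $c_i$ is not preperiodic, then (A) and \eqref{eq:CS} give
\begin{equation}\label{eq:bounded}
\xi_i\in\P^1(\cFbar)\iff n_{i,\nu}\text{ is bounded}.
\end{equation}

\subsection{Minimal relations}

\begin{prop}\label{prop:minimal}
Suppose that:
\begin{itemize}
\item[(i)] no $c_i$ is preperiodic, and $n_{i,\nu}\to\infty$ for every $i$;
\item[(ii)] some form $\Phi$ over $\cFbar$ satisfies $\Phi(\xi)=0$, and $\Phi(P_{\bn_\nu})\neq0$ for almost all $\nu$;
\item[(iii)] any $r-1$ of the $\xi_i$ are algebraically independent over $\cFbar$.
\end{itemize}
Then $r=2$, and the locus of $\xi$ over $\cFbar$ is a curve that dominates both factors and is invariant under $(f_1^p,f_2^q)$ for some $p,q\geq1$.
\end{prop}

\begin{proof}
After passing to a cover, choose a number field $K$ such that all the data are defined over $K(C)$. This includes $\Phi$, the $G_i,\pi_i,A_i,b_i$, and all homomorphisms between the $G_i$. Put
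$$N_\nu=\max_id_i^{n_{i,\nu}},\qquad L_\nu=K(t_\nu),\qquad H_\nu=N_\nu\,h_C(t_\nu).$$
By (ii) and Proposition~\ref{prop:degree} this is a scale, and it is admissible. Let $k\subset E\subset\Omega$ be its fields. Since $N_\nu\to\infty$, we have $\cFbar\subset k$. By \eqref{eq:CS},
$$\hgt(\xi_i)=\hhat_{f_i}(c_i)\lim\bigl(d_i^{n_{i,\nu}}/N_\nu\bigr).$$
This is finite for all $i$, and positive for at least one $i$. If it is zero, then $\xi_i\in k$. If it is positive, then $\xi_i$ is deep: we obtain $\xi_i^{(j)}$ by replacing $n_{i,\nu}$ with $n_{i,\nu}-j$.

By (ii) and (iii), each $\xi_i$ is algebraic over the field generated over $\cFbar$ by the others. Hence the deep coordinates are algebraically dependent over $k$. Renumber so that $\xi_1,\ldots,\xi_s$ is a minimal set of deep coordinates that is dependent over $k$. Then $s\geq2$.

\smallskip
\emph{Case 1: one of $f_1,\ldots,f_s$ is not special.} We may assume that it is $f_1$. Let $k'$ be the algebraic closure of $k(\xi_3,\ldots,\xi_s)$. Let $W_{m,n}$ be the locus of $(\xi_1^{(m)},\xi_2^{(n)})$ over $k'$. By minimality, these are curves dominating both factors. By Proposition~\ref{prop:key}, they have genus at most $1$. Theorem~\ref{thm:genus} shows that $W_{0,0}$ is invariant under some $(f_1^p,f_2^q)$ and is defined over $\cFbar$. So $\xi_1$ and $\xi_2$ are dependent over $\cFbar$, and (iii) forces $r=2$. This is the required conclusion.

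\smallskip
\emph{Case 2: all of $f_1,\ldots,f_s$ are special.} We show that this is impossible. Let $Q_i^{(j)}\in G_i(E)$ be given by the specializations of $A_i^{n_{i,\nu}-j}(b_i)$ at $t_\nu$. Then $\pi_i(Q_i^{(j)})=\xi_i^{(j)}$. Put $G=G_1\times\cdots\times G_s$ and $Q=(Q_1^{(0)},\ldots,Q_s^{(0)})$. The locus $Y$ of $Q$ over $k$ is a hypersurface in $G$. We first prove that it is a coset.

Fix $i$ with $2\leq i\leq s$. Let $k'$ be the algebraic closure of the field generated over $k$ by the $\xi_l$ with $l\leq s$ and $l\neq1,i$. Let $T_j$ be the normalization of the locus of $(Q_1^{(j)},Q_i^{(j)})$ over $k'$ in $G_1\times G_i$. It is a curve dominating both factors, and it has genus at most $1$ by Proposition~\ref{prop:key}. The isogeny $(A_1^j,A_i^j)$ induces a finite \'etale map $T_j\to T_0$, whose degree $D_j$ satisfies $D_j\gg d_1^j$.

At each puncture of $T_0$, some $\Gm$-coordinate has a zero or a pole. On $T_j$ this coordinate becomes a $d_1^j$-th or a $d_i^j$-th power. So all ramification indices above the punctures tend to infinity with $j$, and $T_j$ has $o(D_j)$ punctures. The Euler characteristic of $T_j$ is therefore at least $-o(D_j)$. It is also $D_j$ times that of $T_0$. Hence $T_0$ has non-negative Euler characteristic.

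Every morphism from $\mathbb A^1$ to $G_1$ is constant, so $T_0$ is $\Gm$ or a complete curve of genus $1$. Its image is then a coset of a connected one-dimensional subgroup $S_i\subset G_1\times G_i$ that surjects onto both factors. Such a subgroup is defined over $k$. Viewing $S_i$ inside $G$, we have $Q+S_i\subset Y$. As $Q$ is generic on $Y$, this gives $Y+S_i=Y$.

The group $S$ generated by $S_2,\ldots,S_s$ surjects onto $G_2\times\cdots\times G_s$. So $Y$ is a coset of $S$, and $G_1\to G/S$ is an isogeny. We obtain a homomorphism $\chi\colon G\to G_1$, non-zero on $G_1$, with
\begin{equation}\label{eq:chi}
\chi(Q)\in G_1(k).
\end{equation}

We now contradict \eqref{eq:chi} by the argument of Silverman's specialization theorem. Let $\hhat$ be the Weil height and $a=1$ if $G_1=\Gm$. Otherwise let $\hhat$ be the N\'eron--Tate height and $a=2$. Put $b=(b_1,\ldots,b_s)$. On the lattice $\Lambda=\Hom(G,G_1)$ consider the seminorms
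$$\|\psi\|_\nu=\Bigl(\hhat\bigl(\psi(b)(t_\nu)\bigr)/h_C(t_\nu)\Bigr)^{1/a},\qquad\|\psi\|=\hhat(\psi(b))^{1/a},$$
and extend them to $\Lambda\otimes\R$.

By (B), the second is a norm on $\Lambda\otimes\R$. Indeed, for $\Gm$ it is a multiple of the $\ell^1$-norm of the divisor of $\psi(b)$. For an elliptic curve its square is a quadratic form that takes positive rational values on $\Lambda\setminus\{0\}$; see \cite[III.9]{Sil94} for the rationality. By \cite[Theorem~4.1]{CS93}, we have $\|\psi\|_\nu\to\|\psi\|$ for each $\psi\in\Lambda$. Seminorms that are bounded on a basis are equicontinuous, so the convergence is uniform on the unit sphere. Hence $\|\cdot\|_\nu\geq\frac12\|\cdot\|$ for almost all $\nu$.

Take $\psi_\nu=\chi\circ(A_1^{n_{1,\nu}},\ldots,A_s^{n_{s,\nu}})$. Since $\psi\mapsto\deg(\psi|_{G_1})^{1/a}$ is a seminorm, and since $\xi_1$ is deep,
$$\|\psi_\nu\|^a\gg\deg(\psi_\nu|_{G_1})\geq d_1^{n_{1,\nu}}\gg N_\nu.$$
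So the points $\psi_\nu(b)(t_\nu)$, which represent $\chi(Q)$, have $\hhat\gg H_\nu$. On the fibre above $t_\nu$, the height $\hhat$ differs from a fixed Weil height by $O(h_C(t_\nu))=o(H_\nu)$. This contradicts \eqref{eq:chi}.
\end{proof}

\subsection{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\bn_\nu$ with $P_{\bn_\nu}(t_\nu)\in V_{t_\nu}$ and $P_{\bn_\nu}\notin V$. Let $X$ be the smallest closed subset of $(\P^1)^r$ over $\cF$ that contains $P_{\bn_\nu}$ for almost all $\nu$. It is irreducible and is not contained in $V$. The point $\xi$ lies in $X\cap V$, so its locus over $\cF$ has dimension less than $\dim X$.

Choose $\dim X$ coordinates that are algebraically independent on $X$. The corresponding coordinates of $\xi$ lie on a hypersurface over $\cF$. Among them, take a minimal set of coordinates with this property, and discard all the others. Conditions (A) and (B) are preserved. We have thus arranged that
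\begin{equation}\label{eq:generic}
\text{each hypersurface over $\cFbar$ is avoided by $P_{\bn_\nu}$ for almost all $\nu$,}
\end{equation}
while $\xi$ lies on a hypersurface and no proper subtuple of $\xi$ does. By \eqref{eq:generic}, no $c_i$ is preperiodic and every $n_{i,\nu}$ tends to infinity. So Proposition~\ref{prop:minimal} applies. We get $r=2$, and $\xi$ lies on an irreducible curve $W$ over $\cFbar$ that dominates both factors and is invariant under some $F=(f_1^p,f_2^q)$. We may assume that $W$ is defined over $\cF$.

Let $j_\nu$ be the largest integer $j\geq0$ such that $\bn_\nu-j(p,q)$ has non-negative entries and
$$P_{\bn_\nu-j(p,q)}(t_\nu)\in W_{t_\nu}.$$
Put $\bn'_\nu=\bn_\nu-j_\nu(p,q)$, and let $\xi'\in W$ be the point attached to these times. Since $W$ is invariant, \eqref{eq:generic} shows that
\begin{equation}\label{eq:notin}
P_{\bn'_\nu}\notin W\quad\text{for almost all }\nu.
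\end{equation}

Suppose that one entry of $\bn'_\nu$ is bounded. Then one coordinate of $\xi'$ lies in $\P^1(\cFbar)$, and hence both do. By \eqref{eq:bounded}, both entries are bounded. So $\bn'_\nu$ equals a fixed $\bn'$ for almost all $\nu$, and $P_{\bn'}=\xi'\in W$. This contradicts \eqref{eq:notin}. Thus both entries of $\bn'_\nu$ tend to infinity.

Let $\xi''$ be the point attached to the times $\bn'_\nu-(p,q)$, so that $F(\xi'')=\xi'$. We apply Proposition~\ref{prop:minimal} to these times. Condition (i) has just been checked. Condition (ii) holds for an equation of $F^{-1}(W)$, by \eqref{eq:notin}. Condition (iii) holds by \eqref{eq:bounded}. So the locus $W''$ of $\xi''$ over $\cFbar$ is invariant under some $(f_1^{p'},f_2^{q'})$, and $F(W'')=W$.

Computing the degrees of the induced self-maps of $W$ and $W''$ through the two projections gives $d_1^p=d_2^q$ and $d_1^{p'}=d_2^{q'}$. Hence $p'q=pq'$, and so $F^{p'}(W'')=W''$. But $F^{p'}(W'')=F^{p'-1}(W)=W$. Therefore $\xi''\in W$, which contradicts the maximality of $j_\nu$.
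\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:img}]
If $f$ is conjugate over $\cFbar$ to a map with coefficients in $\Qbar$, then all but finitely many $f_t$ are conjugate to that map, and $S$ is finite. Otherwise, pass to a cover of $C$ over which the critical points of $f$ are rational. Each pair of critical points satisfies (A). It also satisfies (B), because the critical points of a special map are preperiodic.

Apply Theorem~\ref{thm:main} to each such pair, including pairs of equal points, with $V$ the diagonal. Let $t$ be a parameter of good reduction outside the resulting finitely many sets $S(V)$. It suffices to prove that $t\notin S$.

Distinct points in the critical orbits of $f$ remain distinct at $t$. Fix $n$. For $s$ in a small complex disc about $t$, the branch points of $f_s^n$ therefore move holomorphically and do not collide. So the towers of coverings given by $f_s,f_s^2,\ldots,f_s^n$ are topologically equivalent for all $s$ in the disc. The disc contains a point that is generic over $\Qbar$, and there the monodromy is that of $f$ over $\cFbar$. Thus the images of $G_{f_t}$ and $G_f$ are conjugate in the automorphism group of the first $n$ levels of $\mathcal T_d$. This holds for every $n$. Since $\Aut(\mathcal T_d)$ is compact and the two groups are closed, they are conjugate.
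\end{proof}

\end{document}
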